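# A Simpler Proof for Dynamic Range Reporting in External Memory

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper we give a short, self-contained proof of Nekrich's theorem that three-dimensional orthogonal range reporting queries on a dynamic set of $N$ points can be answered in $O(\log_B^2 N+\frac kB)$ I/Os, where $B$ is the block size and $k$ is the output size. The geometric part of the proof is reduced to one greedy procedure, analysed by counting triples of points. The resulting structure also uses less space, by a factor of $\log_2 B$, and has cheaper updates, by a factor of $\log_2^2 B$.

## 1 Introduction

In three-dimensional orthogonal range reporting we store a set $S$ of $N$ points and must list, on request, the $k$ points that lie in an axis-parallel box. Nekrich [13] proved that this can be done in $O(\log_B^2N+\frac kB)$ I/Os with $O(\frac NB\log_2^2N\log_2^2B)$ blocks of space, while insertions and deletions take $O(\log_2^3N)$ amortized I/Os. We give a simpler proof of this theorem, with the slightly better bounds shown in Table 1. The structure is deterministic, and its query bound holds in the worst case.

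We work in the external memory model [4]. One I/O moves a block of $B\ge2$ items between the disk and main memory, and computation in main memory is free. We assume that main memory holds a sufficiently large constant number of blocks, which can be arranged by scaling $B$ down by a constant factor. We also assume that $N\ge B$ and, breaking ties lexicographically, that any two distinct points differ in all three coordinates.

| Ref. | Query | Space | Update |
|---|---|---|---|
| [17] | $O(\log_BN+\frac kB)$ | $O(\frac NB\log_2^4N)$ | - |
| [1] | $O(\log_BN+\frac kB)$ | $O(\frac NB\log_2^3N)$ | - |
| [2] | $O(\log_BN+\frac kB)$ | $O(\frac NB(\log_2N/\log_2\log_BN)^3)$ | - |
| [13] | $O(\log_B^2N+\frac kB)$ | $O(\frac NB\log_2^2N\log_2^2B)$ | $O(\log_2^3N)$ |
| Theorem 1 | $O(\log_B^2N+\frac kB)$ | $O(\frac NB\log_2^2N\log_2B)$ | $O(\log_2N\log_B^2N)$ |

Table 1: Three-dimensional range reporting in external memory. A dash marks a static structure.

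The difficult part of [13] is a structure for sets of $O(B^{4/3})$ points. It maintains $\Theta(\log_2B)$ approximate boundaries of Vengroff and Vitter [17], one for each scale of output size. Each boundary is a surface built ridge by ridge. The point lists of its corners must be compressed, the compressed lists are computed by batched range queries, and the boundaries share their update buffers but are rebuilt on different schedules.

The usual tool for such tasks today is the shallow cutting, introduced by Matoušek [12] and applied to dominance ranges by Afshani [1]. Afshani and Tsakalidis [3] construct these cuttings by sweeping a plane and repeatedly repairing a staircase. Nekrich and Rahul [15] recently gave an I/O-optimal construction that combines the sweep with a hierarchy of cuttings and with selection structures. Their algorithm could replace the boundary construction of [13], but its own proof would then become part of the argument.

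We need neither a sweep nor a hierarchy. In section 2 we cover all relevant orthants with at most $B$ points by a greedy rule: take an uncovered orthant and push each of its three faces past $B$ more points. An elementary count shows that few orthants are chosen. In section 2.1 we observe that this single scale is enough, because a query that is bounded on both sides in $x$ can be cut into $O(1+\frac kB)$ pieces with at most $B$ points each. The structure for small sets then consists of plain lists, a catalog and one buffer. It is built by repeated scanning, as explained in section 5. Sections 3 and 4 pass from small sets to arbitrary sets.

The plan of sections 3 and 4 is Nekrich's [13]. It builds on external priority search trees [6] and weight-balanced B-trees [7], and our rule for guiding the search is like the one in [14]. The catalog and the buffer come from [6]. Grids of slabs [5] and the splitting of a two-sided range into one-sided ranges [8] are standard. Fact 1 below is a bound of Clarkson–Shor type [9], and Lemma 1 is a form of the known shallow cutting lemma. Related packing arguments have been used for $\varepsilon$-nets [16], shallow packings [10] and containers [11]. What we believe to be new is the direct proof of Lemma 1 and the single-scale structure built from it. Apart from ordinary B-trees, everything we use is proved below.

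## 2 Covering Dominance Ranges

An *orthant* with apex $(a,b,c)$ is the set $(-\infty,a]\times(-\infty,b]\times(-\infty,c]$. We write $\mathrm{orth}(T)$ for the smallest orthant containing a non-empty finite set $T$, and $p.x$, $p.y$, $p.z$ for the coordinates of a point $p$.

**Fact 1** *Let $P$ be a set of $n$ points, and call $T\subseteq P$ shallow if $\mathrm{orth}(T)$ contains at most $s$ points of $P$. There are at most $9s^2n$ shallow triples.*

*Proof*: Let $T$ be shallow with $|T|\ge2$. There are only three coordinates, so some $r\in T$ is the maximum of $T$ in at most one of them. Put $T'=T\setminus\{r\}$. Then $r$ satisfies two of the three inequalities that define $\mathrm{orth}(T')$. List the points of $P$ that satisfy these two inequalities in increasing order of the remaining coordinate. The point $r$ and all its predecessors lie in $\mathrm{orth}(T)$, so $r$ is among the first $s$ points of the list.

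Thus $T$ is obtained from the shallow set $T'$ by choosing one of three lists and one of $s$ positions. Hence there are at most $3sn$ shallow pairs and at most $(3s)^2n$ shallow triples. $\square$

**The Greedy Cover.** Let $P$ be a set of $n$ points, and let $\mathcal Q$ be a finite family of orthants, each containing at most $B$ points of $P$. For each axis we add $B$ dummy points. On that axis they lie above all points of $P$ and all apexes of $\mathcal Q$, and on the other two axes they lie below all of them. We keep all coordinates distinct. No member of $\mathcal Q$ contains a dummy point.

We examine the orthants $Q\in\mathcal Q$ in any order. If $Q$ lies inside an orthant that has already been chosen, we skip it. Otherwise we move its $x$-face outward until $B$ new points have entered, then do the same with its $y$-face, and then with its $z$-face. The dummy points ensure that each move can be completed. We choose the resulting orthant $Q^+$.

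**Lemma 1** *The greedy procedure chooses $O(1+n/B)$ orthants. Each contains at most $4B$ points, and every member of $\mathcal Q$ lies inside one of them.*

*Proof*: Only the number of orthants needs an argument. Suppose that $Q$ is enlarged, and let $X$, $Y$, $Z$ be the disjoint sets of points that enter during the three moves. Let $T$ be any of the $B^3$ triples with one point from each set. These points exceed the apex of $Q$ in $x$, $y$ and $z$ respectively, so

$$Q\subseteq\mathrm{orth}(T)\subseteq Q^+ .$$

In particular, $T$ is shallow for $s=4B$, dummy points included. If the same $T$ arose from $Q_1$ and from a later $Q_2$, then $Q_2\subseteq\mathrm{orth}(T)\subseteq Q_1^+$, and $Q_2$ would have been skipped. So each chosen orthant has $B^3$ shallow triples of its own. By Fact 1, at most $9(4B)^2(n+3B)/B^3=144(n/B+3)$ orthants are chosen. $\square$

### 2.1 $(2,1,2)$-Sided Queries on Small Sets

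A *$(2,1,2)$-sided query* is a box $[a,b]\times(-\infty,c]\times[d,e]$; open and infinite endpoints are also allowed. We regard the $y$-axis as vertical. Let $P$ be a set of $n=O(B^{4/3})$ points, and let $m\ge1$ be the least power of two with $m\ge n/B$. Then $m^3=O(B)$.

**Data Structure.** We enclose $P$ in a box and cut this box into $m$ *slabs* along each axis, so that each slab contains at most $B$ points and no point lies on a slab boundary. This gives a grid of $m^3$ elementary boxes. A *grid box* is a box that is a union of elementary boxes.

Number the slabs on each axis from $0$. A run of consecutive slabs is *dyadic* if its numbers are $i2^j,\dots,(i+1)2^j-1$ for some $i,j\ge0$. A *column* is the intersection of a dyadic run of $x$-slabs with a dyadic run of $z$-slabs. There are $O(m^2)$ columns, and each point lies in $(1+\log_2m)^2=O(\log_2^2B)$ of them.

A *corner box* of a column $K$ is a grid box inside $K$ that contains one of the four bottom vertices of $K$. Fix such a vertex. After reflecting the $x$- and $z$-axes as necessary, each corner box at this vertex is the intersection of $K$ with an orthant. We apply Lemma 1 to $P\cap K$ and the orthants of those corner boxes that contain at most $B$ points, and we intersect the chosen orthants with $K$.

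The boxes obtained in this way, over all columns and bottom vertices, are called *cells*. The $3m$ slabs also count as cells. Thus every cell contains at most $4B$ points, and every corner box with at most $B$ points lies inside a cell.

We store the list of points of each cell, packing the lists one after another. A column with $n_K$ points yields $O(1+n_K/B)$ cells with at most $\min(n_K,4B)$ points each, so its lists have total length $O(n_K)$. All lists together occupy $O(1+\frac nB\log_2^2B)$ blocks, and the number of cells is $O(m^2+m(1+\log_2m)^2)=O(m^2)$.

A *catalog* records the grid, the number of points in each elementary box, and every cell with the address of its list. It has size $O(m^3)$ and so fits in $O(1)$ blocks. We show in section 5 that the whole structure can be built in $O(B)$ I/Os.

**Search Procedure.** Given a query $Q$, we read the catalog. Without further I/Os we select $O(1+\frac kB)$ cells that cover $P\cap Q$:

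1. Let $Q'$ be the union of the elementary boxes contained in $Q$. The points in $Q\setminus Q'$ lie in at most five slabs, one for each face of $Q$, and we select these slabs. If $Q'$ is not empty, it is a grid box that reaches the bottom of the grid.
2. Cut $Q'$ from left to right along the boundaries of the $x$-slabs, making each piece as wide as possible subject to containing at most $B$ points. This is possible because a single slab has at most $B$ points. Any two consecutive pieces together have more than $B$ points, so there are at most $1+2k/B$ pieces.
3. A single slab is a dyadic run. A longer run, cut at the middle of the smallest dyadic run containing it, falls into a suffix of one dyadic run and a prefix of another. Doing this in $x$ and in $z$ divides each piece into at most four corner boxes. Each has at most $B$ points, and we select a cell that contains it.

We now read the lists of the selected cells, at $O(1)$ I/Os each. To avoid duplicates, we report a point if it lies in $Q$ and in none of the cells read earlier. This test needs only the catalog.

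**Updates.** We keep a plain list of $P$ and record updates in a buffer. After $B$ updates we apply them to the list, rebuild the structure and empty the buffer. This costs $O(1)$ amortized I/Os per update. A query reads the buffer and discards from the static answer every point mentioned there. It then adds the points in $Q$ whose last buffered update is an insertion. The stored set and the current set differ in fewer than $B$ points, so we have proved the following.

**Lemma 2** *A dynamic set of $n=O(B^{4/3})$ points can be kept in $O((1+\frac nB)\log_2^2B)$ blocks so that a $(2,1,2)$-sided query takes $O(1+\frac kB)$ I/Os and an update takes $O(1)$ amortized I/Os.*

## 3 Extended Three-Sided Queries

Put $\Delta=\max(3,\lfloor B^{1/6}\rfloor)$, and suppose that the $z$-axis is partitioned into $O(\Delta)$ intervals, called *bands*. An *extended three-sided query* is a $(2,1,2)$-sided query whose $z$-range is a union of consecutive bands. From now on all structures start empty, and $N\ge B$ is an upper bound on the number of distinct points ever inserted. We remove this convention at the end of section 4.

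**Base Trees.** We use the following form of the weight-balanced B-tree [7], with a parameter $g\ge3$. Each node $v$ has a range $rng(v)$ of the form $[s,s')$. The range of the root is the whole line, and the ranges of the children of a node partition its range. Leaves are on level $0$ and store a set of keys. Keys are never removed, and adding a key that is already present has no effect. The *weight* of a node is the number of keys in its range.

We start with a root that has one empty leaf. When the weight of a node on level $h$ reaches $W=Bg^h$, we split it into two nodes with weights between $W/3$ and $2W/3$. Splits are done from the bottom up. A leaf is split at its median. An internal node is split between two children, which is possible because each child weighs at most $W/3$. If the root is split, a new root is placed above the two halves.

Apart from the root and the initial leaf, a node on level $h$ weighs at least $Bg^h/3$. Hence a tree with $n\ge1$ keys has degree at most $3g$, height $O(1+\log_gn)$ and $O(1+n/B)$ nodes. A node receives at least $W/3$ new keys between its creation and its split. Charging the split to these keys gives the following.

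**Fact 2** *If splitting a node of weight $W$ costs $O(Wu)$, then splits add $O(u)$ per level to the amortized cost of an insertion.*

**Data Structure.** Let $\mathcal T$ be a base tree with $g=\Delta$ on the $x$-coordinates. Its height is $O(\log_BN)$. Each non-root node $v$ has, for each band $j$, a *bucket* $S_v[j]$ of at most $B$ points that lie in band $j$ and have their $x$-coordinates in $rng(v)$. Every point is in exactly one bucket, and we maintain a heap condition:

> **(H)** If a point $p$ of band $j$ is stored at a proper descendant of a non-root node $v$, then $S_v[j]$ consists of $B$ points that are lower than $p$.

Each internal node $v$ keeps the points of all buckets of its children in a structure $D_v$ of Lemma 2. There are $O(B\Delta^2)=O(B^{4/3})$ such points. The node also keeps, in $O(1)$ blocks, the ranges of its children and a list $M_v$ with the lowest point of each non-empty bucket of a child. The band boundaries are stored once. If $\mathcal T$ has $n$ keys, the total space is $O((1+\frac nB)\log_2^2B)$ blocks.

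The bucket $S_w[j]$ of a child $w$ of $v$ is the answer of $D_v$ to the query $rng(w)\times\mathbb R\times(\text{band }j)$, so it can be read in $O(1)$ I/Os. We can therefore add a point to a bucket or remove one, and refresh $M_v$, in $O(1)$ amortized I/Os.

**Search Procedure.** Let $Q$ be a query with $x$-range $[a,b]$. We start at the root. At a visited node $v$ we report the points of $D_v$ that lie in $Q$ and count how many come from each child. We then visit each internal child that supplied at least $B$ points or whose range contains $a$ or $b$.

To check correctness, let $p\in Q$ be stored in $S_u[j]$. We show from the top down that all proper ancestors of $u$ are visited, so that $p$ is reported at the parent of $u$. Let $w$ be such an ancestor whose parent is visited. If $rng(w)$ contains $a$ or $b$, then $w$ is visited. Otherwise $rng(w)\subseteq[a,b]$, because $rng(w)$ contains $p.x$. By (H), $S_w[j]$ then consists of $B$ points of $Q$, and again $w$ is visited.

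At most two nodes on each level have $a$ or $b$ in their range, and at most $k/B$ nodes supply $B$ or more points. By Lemma 2 the query takes $O(\log_BN+\frac kB)$ I/Os.

**Updates.** We use two operations. Each follows one downward path, and so costs $O(h+1)$ amortized I/Os when started on level $h$.

- To *push* a point of band $j$ into $v$, add it to $S_v[j]$. If the bucket now has $B+1$ points, remove the highest one and push it into the child whose range contains its $x$-coordinate.
- To *pull* into $S_v[j]$, use $M_v$ to find the lowest point in the $j$-buckets of the children of $v$. If there is one, move it to $S_v[j]$ and pull into the bucket it came from. At a leaf, do nothing.

If (H) holds at the children of $v$, a pull brings up the lowest point of band $j$ stored below $v$.

To insert $p$, we add the key $p.x$, carry out any splits, and push $p$ into the appropriate child of the root. A leaf bucket cannot overflow, since a leaf has fewer than $B$ keys. To delete $p$, we find its bucket on the search path of $p.x$, remove $p$, and pull into that bucket. Both procedures preserve (H) and, apart from splits, take $O(\log_BN)$ amortized I/Os.

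Suppose that a node $v$ of weight $W=B\Delta^h$ is split into $v'$ and $v''$. We divide its buckets between them by $x$-coordinate. This leaves the parent's point set unchanged, and the parent's list of lowest points is refreshed in $O(\Delta)$ I/Os. If $v$ is the root, the new buckets start empty.

If $h\ge1$, we also build the structures and lists of $v'$ and $v''$ by at most $W$ insertions. We then restore (H) by pulling into each of their buckets until it is full or no point of its band remains below. These $O(B\Delta)$ pulls cost $O(B\Delta h)=O(W)$. So every split costs $O(W)$, and by Fact 2 splits add $O(\log_BN)$ to the cost of an insertion.

Finally, we will need to cut a band in two. We delete its points, record the new boundary, and insert the points again. An empty band has no entries in any $D_v$ or $M_v$, so nothing else changes, and no new keys are created.

**Lemma 3** *Extended three-sided queries can be answered in $O(\log_BN+\frac kB)$ I/Os, with updates in $O(\log_BN)$ amortized I/Os. The space is $O((1+\frac nB)\log_2^2B)$ blocks, where $n\le N$ is the number of distinct points ever inserted. A band with $r$ points can be cut in two at the cost of $O(r+1)$ updates.*

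## 4 Range Reporting in Three Dimensions

**Arbitrary $z$-Ranges.** We take a base tree with $g=\Delta$ on the $z$-coordinates. Each leaf keeps its points in a block. Each internal node $v$ keeps the points whose $z$-coordinates lie in $rng(v)$ in a structure $F_v$ of Lemma 3. The bands of $F_v$ are the ranges of the children of $v$.

Given a $(2,1,2)$-sided query with $z$-range $[d,e]$, we follow the search paths of $d$ and $e$ and scan the leaves where they end. At an internal node $v$ on these paths, the children that are off the paths and have their ranges inside $[d,e]$ are consecutive. One query to $F_v$ deals with all of them. The ranges treated in this way are disjoint and cover $[d,e]$. We make $O(\log_BN)$ queries, at a total cost of $O(\log_B^2N+\frac kB)$ I/Os.

The number of distinct points ever inserted into $F_v$ is at most the weight of $v$. Hence, if the tree has $n$ keys, each of its $O(\log_BN)$ levels takes $O((1+\frac nB)\log_2^2B)$ blocks.

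An update changes one leaf and one structure on each higher level. When a node of weight $W$ is split, we list its points and build the structures of the two halves by insertions. We also cut its band in the parent's structure, or build that structure if the parent is a new root. This costs $O(W\log_BN)$, and Fact 2 yields the next lemma.

**Lemma 4** *Arbitrary $(2,1,2)$-sided queries can be answered in $O(\log_B^2N+\frac kB)$ I/Os, with updates in $O(\log_B^2N)$ amortized I/Os. The space is $O((1+\frac nB)\log_2N\log_2B)$ blocks, with $n$ as in Lemma 3.*

**Arbitrary $y$-Ranges.** We take a base tree with $g=3$ on the $y$-coordinates. It has height $O(\log_2N)$ and degree at most $9$. Each leaf keeps its points in a block. Every node also keeps its points in two structures of Lemma 4: one for $y$-ranges that are unbounded below, and a mirrored one for $y$-ranges that are unbounded above.

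Consider a query with $y$-range $[c,c']$. If $c$ and $c'$ fall in the same leaf, we scan that leaf. Otherwise let $v$ be the lowest common ancestor of their leaves. No child of $v$ has both $c$ and $c'$ in its range. So in each child whose range meets $[c,c']$, one of the two constraints on $y$ holds automatically. At most nine queries of Lemma 4, on disjoint sets, give the answer.

Walking down to $v$ could cost $\Theta(\log_2N)$ I/Os, so we find it another way. Each boundary between consecutive leaves separates two children of exactly one node, its *owner*. All boundaries in $(c,c']$ are owned by $v$ or its descendants, and at least one is owned by $v$. Thus $v$ is the owner of highest level among them.

We keep the boundaries in an ordinary B-tree, with pointers to their owners and to the adjacent leaves. Each child pointer of the B-tree is labelled with the highest owner level in its subtree. Searching this B-tree for $c$ and $c'$ finds the two leaves and $v$ in $O(\log_BN)$ I/Os. A split in the base tree adds one boundary or changes the owners of at most eight, which also takes $O(\log_BN)$ I/Os.

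An update changes two structures on each level. When a node of weight $W$ is split, we build the structures of the new nodes by insertions in $O(W\log_B^2N)$ I/Os. By Fact 2, the amortized update cost is $O(\log_2N\log_B^2N)$. Each of the $O(\log_2N)$ levels takes $O(\frac NB\log_2N\log_2B)$ blocks.

**Global Rebuilding.** To make $N$ the current number of points, we work in phases. A phase that begins with $N_0$ points inserts them into an empty structure and then serves $\lceil N_0/2\rceil$ updates. Throughout the phase, both the current size and the number of points ever inserted are $\Theta(N_0)$. Rebuilding adds $O(1)$ insertions per update. This completes the proof of the main theorem.

**Theorem 1** *A dynamic set of $N$ points in three dimensions can be kept in $O(\frac NB\log_2^2N\log_2B)$ blocks so that an orthogonal range reporting query takes $O(\log_B^2N+\frac kB)$ I/Os and an update takes $O(\log_2N\log_B^2N)$ amortized I/Os.*

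Since $\log_2B\ge1$, this implies Theorem 1 of [13].

## 5 Construction of the Cells

It remains to justify the rebuilding cost used in section 2.1.

**Lemma 5** *For a set $P$ of $O(B^{4/3})$ points, the catalog and the lists of section 2.1 can be computed in $O(B)$ I/Os.*

*Proof*: A scan of $P$ takes $O(m)$ I/Os. One scan finds, among the points in a given box, the first $B$ in a given coordinate direction: we keep the best $B$ points seen so far in main memory. Hence $O(m)$ scans determine the grid, and one more counts the points in all elementary boxes.

We then run the greedy procedure for one column and one bottom vertex at a time. The catalog, the $3B$ dummy points and the chosen orthants stay in main memory. Enumerating the corner boxes, counting their points and testing whether they are already covered therefore need no I/Os. Enlarging an orthant takes three scans, one for each face, and writing the list of a cell takes one more. There are $O(m^2)$ cells, so the total cost is $O(m^3)=O(B)$. $\square$

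## 6 Conclusion

We have shown that the bounds of [13] follow from one greedy cover at the single scale $B$, combined with standard tree techniques. The greedy procedure is efficient here only because the sets are small, and it does not replace the algorithms of [3, 15] on large inputs. The covering argument depends on the dimension through Fact 1: of two points in three dimensions, one is the larger in at most one coordinate. This fails in four dimensions, so the proof does not extend to that case.

## References

[1] P. Afshani. On dominance reporting in 3D. *Proc. ESA 2008*, 41–51.

[2] P. Afshani, L. Arge, K. D. Larsen. Orthogonal range reporting in three and higher dimensions. *Proc. FOCS 2009*, 149–158.

[3] P. Afshani, K. Tsakalidis. Optimal deterministic shallow cuttings for 3-d dominance ranges. *Algorithmica* 80(11), 3192–3206, 2018.

[4] A. Aggarwal, J. S. Vitter. The input/output complexity of sorting and related problems. *Communications of the ACM* 31(9), 1988.

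[5] S. Alstrup, G. S. Brodal, T. Rauhe. New data structures for orthogonal range searching. *Proc. FOCS 2000*.

[6] L. Arge, V. Samoladas, J. S. Vitter. On two-dimensional indexability and optimal range search indexing. *Proc. PODS 1999*.

[7] L. Arge, J. S. Vitter. Optimal external memory interval management. *SIAM Journal on Computing* 32(6), 2003.

[8] B. Chazelle. Filtering search: a new approach to query-answering. *SIAM Journal on Computing* 15(3), 1986.

[9] K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete & Computational Geometry* 4, 1989.

[10] K. Dutta, E. Ezra, A. Ghosh. Two proofs for shallow packings. *Proc. SoCG 2015*, 96–110.

[11] K. Dutta, A. Ghosh, S. Moran. Uniform brackets, containers, and combinatorial Macbeath regions. arXiv:2111.10048, 2021.

[12] J. Matoušek. Reporting points in halfspaces. *Computational Geometry* 2, 1992.

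[13] Y. Nekrich. Dynamic range reporting in external memory. arXiv:1006.4093, 2010.

[14] Y. Nekrich. External memory orthogonal range reporting with fast updates. arXiv:1106.6261, 2011.

[15] Y. Nekrich, S. Rahul. Optimal-cost construction of shallow cuttings for 3-D dominance ranges in the I/O-model. *Proc. SoCG 2026*; arXiv:2603.21337.

[16] E. Pyrga, S. Ray. New existence proofs for $\varepsilon$-nets. *Proc. SoCG 2008*.

[17] D. E. Vengroff, J. S. Vitter. Efficient 3-D range searching in external memory. *Proc. STOC 1996*.
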